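# Breaking the $2^n$ Bound for Maximal Induced Chordal and Interval Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-vertex graph is known to have exponentially fewer than $2^n$ maximal induced forests. We prove that it also has at most $1.975^n$ maximal induced chordal subgraphs and at most $(2-\varepsilon)^n$ maximal induced interval subgraphs, for an absolute constant $\varepsilon>0$. To our knowledge, these are the first bounds with a base below two for either class. We also show that no such bound exists when only the induced cycles of length at least five are forbidden.

## 1 Introduction

A *hole* is an induced cycle of length at least four, and a graph is *chordal* if it has no hole. We call a vertex set *chordal* if it induces a chordal graph. The maximal chordal sets are the complements of the minimal solutions of Chordal Vertex Deletion. A basic question in exact algorithms is whether such a family of maximal sets has size $O(c^n)$ for some $c<2$, and whether it can be listed in $O^*(c^n)$ time. Here $O^*$ omits polynomial factors.

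The answer is positive for independent sets, where Moon and Moser [13] obtained the tight bound $3^{n/3}$. By simple branching, it is positive for every class with finitely many forbidden induced subgraphs. Long forbidden cycles need other arguments. Fomin, Gaspers, Pyatkin, and Razgon [5] proved the bound $1.8638^n$ for maximal induced forests. This was extended to minimal subset feedback vertex sets [7], and Gaspers and Lee [8] improved the bound for forests to $O(1.8527^n)$.

For chordal graphs and interval graphs, we are not aware of any earlier bound with $c<2$. Bliznets, Fomin, Pilipczuk, and Villanger [1] showed that a *largest* induced chordal or interval subgraph can be found in $O((2-\varepsilon)^n)$ time. Their algorithm matches two halves of a solution across a clique separator, and it does not bound the number of maximal solutions. The maximal solutions can be listed with polynomial delay [2, 3], which again gives no bound on their number. Monotone local search [4] would require at most $2^{O(k)}n^{O(1)}$ minimal deletion sets of size $k$, and this fails for $k$ disjoint long holes. In this paper, we answer the question for both classes.

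**Theorem 1.** *Every $n$-vertex graph has at most $1.975^n$ maximal chordal sets. They can be listed in $O^*(1.975^n)$ time and polynomial space.*

**Theorem 2.** *Let $\Pi$ be the class of interval graphs or of chordal graphs, possibly restricted by finitely many further forbidden induced subgraphs. There is $\varepsilon>0$ such that every $n$-vertex graph has at most $(2-\varepsilon)^n$ maximal vertex sets inducing a graph in $\Pi$. They can be listed in $O^*((2-\varepsilon)^n)$ time and polynomial space.*

**Theorem 3.** *There are arbitrarily large graphs with at least $1.837^n$ maximal chordal sets. For every fixed $\ell\ge5$, there are arbitrarily large graphs with $2^{n-o(n)}$ maximal vertex sets containing no induced cycle of length at least $\ell$.*

Together with the result for forests, this gives a dichotomy. When the induced cycles of length at least $\ell\ge3$ are forbidden, a bound with a base below two exists if and only if $\ell\le4$. We leave the exact base for chordal graphs open. The constant $\varepsilon$ from our proof of Theorem 2 is very small, and we do not compute it.

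The analysis for forests [5] lowers the weight of a vertex when it becomes adjacent to a growing tree. This does not work directly for chordal graphs, because the neighborhood of a kept vertex can itself contain many holes. We instead maintain an ordered partition of the vertices and measure how much further it can be refined. If keeping a vertex $v$ refines the partition substantially, the measure drops enough to pay for the branching. Otherwise, we show that every maximal solution avoiding $v$ contains one of at most four specified vertices.

The partition operations are those of lexicographic breadth-first search [9, 14], and the analysis uses measure and conquer [6]. Branching on a few vertices when the gain is small follows [5]. Charging the branch that keeps a vertex to a bounded budget, with additional weights on undeletable vertices, also appears in the analysis of Feedback Vertex Set by Iwata and Kobayashi [10].

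### 1.1 Organization

Section 2 presents the two algorithms and proves their correctness. Section 3 bounds their search trees, giving Theorem 1 in Section 3.1 and Theorem 2 in Section 3.2. Section 4 proves Theorem 3. All the numerical inequalities can be checked by hand.

## 2 Algorithms

Both algorithms maintain an induced subgraph $G$ of the simple input graph, a set $U\subseteq V(G)$ of undeletable vertices, and an ordered partition $\mathcal P$ of $V(G)$ into *classes*. Empty classes are discarded. Initially, $U=\emptyset$ and there is one class. We write $u\prec w$ if the class of $u$ is earlier than that of $w$, and $u\preceq w$ if it is earlier or the same. A vertex *splits* another class if it has both a neighbor and a non-neighbor in that class.

We refine $\mathcal P$ by two operations.

- **Pivot.** If $x\in U$ splits a later class $X$, replace $X$ by $X\cap N(x)$ and $X\setminus N(x)$, in this order.
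- **Extraction.** If $v\in X$ and no earlier vertex splits $X$, replace $X$ by $\{v\}$ and $X-v$, in this order.

An *arch* is an induced path on at least three vertices whose inner vertices lie in one class and whose two ends lie in earlier classes. We say that $\mathcal P$ is *valid for $U$* if no chordal set $F$ with $U\subseteq F\subseteq V(G)$ contains an arch. The initial partition is valid. Deleting a vertex outside $U$ and enlarging $U$ both preserve validity.

**Lemma 1.** *Pivots and extractions preserve validity.*

*Proof.* Suppose that, after the operation, a chordal set $F\supseteq U$ contains an arch $y_0\dots y_r$. This path was not an arch before. Hence its inner vertices lie in the second part of $X$, and one end, say $y_0$, lies in the first part.

For an extraction, $y_0=v$ and $y_r$ is earlier than $X$. Since $y_r$ is adjacent to $y_{r-1}$ but not to $v$, it splits $X$, a contradiction.

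For a pivot, $x\in F$ is adjacent to $y_0$ and to no inner vertex. In particular, $x\ne y_r$. If $x$ is adjacent to $y_r$, then $xy_0\dots y_rx$ is a hole in $F$. Otherwise, $y_r$ is earlier than $X$, and $xy_0\dots y_r$ was an arch in $F$ before the pivot. Both are impossible. ∎

**Lemma 2.** *If an induced path $y_0\dots y_r$ contains no arch and $y_0\prec y_1$, then $y_1\preceq y_2\preceq\dots\preceq y_r$.*

*Proof.* Otherwise, take the smallest $i$ with $y_{i+1}\prec y_i$, and the smallest $j$ such that $y_j$ is in the class of $y_i$. Then $j\ge1$, and $y_{j-1}\dots y_{i+1}$ is an arch. ∎

### 2.1 Chordal Graphs

An instance is a tuple $(G,U,\mathcal P)$. Its *solutions* are the maximal chordal sets of $G$ that contain $U$. The vertices outside $U$ are *free*. We always apply the first applicable rule below. Deleting a vertex also removes it from its class.

**Pruning Rule.** If $U$ is not chordal, stop.

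**Output Rule.** If there is no free vertex, output $U$ if it is a maximal chordal set of the input graph, and stop.

**Reduction Rule.** If a pivot is possible, perform it.

**Branching Rule 1.** If there are $k\le4$ free vertices $y_1,\dots,y_k$ such that $U\cup\{y_1,\dots,y_k\}$ is not chordal, branch into $k$ cases. In the $i$th case, add $y_1,\dots,y_{i-1}$ to $U$ and delete $y_i$.

The last rule needs some preparation. Take a free vertex $v$ from the earliest class that contains one. All earlier vertices are in $U$ and no pivot is possible, so we may extract $v$. From now on, $\mathcal P$ denotes the partition after this extraction. Let $\mathcal P'$ be obtained from $\mathcal P$ by pivoting exhaustively with $U+v$ in place of $U$, and let $\prec'$ be its order. By Lemma 1, $\mathcal P$ is valid for $U$, and $\mathcal P'$ is valid for $U+v$.

Consider a class $X$ of $\mathcal P$ containing a free vertex. The partition $\mathcal P'$ divides the free vertices of $X$ into a sequence of nonempty *pieces*. Let $R_X$ consist of the first piece of maximum size, together with one vertex from a later piece if a later piece exists. Let $Z_X$ be the set of the other free vertices of $X$, and write
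$$Z:=\bigcup_X Z_X=\{z_1,\dots,z_j\}.$$

**Branching Rule 2.** Create the instance $(G,U+v,\mathcal P')$. In addition, create the following instances from $(G,U,\mathcal P)$.

- If $j\ge5$, create one instance by deleting $v$.
- If $j\le4$, create $j$ instances. In the $i$th one, delete $v,z_1,\dots,z_{i-1}$ and add $z_i$ to $U$.

A solution remains a solution when a vertex outside it is deleted. The cases of each branching are mutually exclusive, and those of Branching Rule 1 cover all solutions. The next lemma shows that Branching Rule 2 also loses no solution. Consequently, every maximal chordal set is output exactly once.

**Lemma 3.** *When Branching Rule 2 is applied, every solution $F$ with $v\notin F$ intersects $Z$.*

*Proof.* Since the earlier rules do not apply, $U$ together with any set of at most four free vertices is chordal.

By maximality, $F+v$ contains a hole $H$ through $v$. Let $X$ be the last class of $\mathcal P$ that meets $H$. If $X=\{v\}$, then $H\subseteq U+v$, which is impossible. Thus $X$ is later than $v$.

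Let $Q=p_1\dots p_r$ be a maximal subpath of $H$ inside $X$. Let $y$ be the vertex preceding $p_1$ on $H$, and $y'$ the vertex following $p_r$. Both are earlier than $X$. If neither is $v$, then $yQy'$ is a subpath of the induced path $H-v$, and hence an arch in $F$. This contradicts validity, so we may assume $y=v$.

The set $U\cup Q\cup\{v,y'\}$ is not chordal. Indeed, it contains $H$ if $y'$ is equal or adjacent to $v$, and otherwise it contains the arch $vQy'$. It therefore has at least five free vertices. Put $Q':=Q$ if $y'\ne v$, and $Q':=Q-p_r$ if $y'=v$. Then $vQ'$ is an induced path. Only two vertices of $Q\cup\{v,y'\}$ are outside $Q'$, so $Q'$ has at least three free vertices.

Let $p_t$ and $p_s$ be the first and third free vertices of $Q'$, and put $p_0:=v$. The set $U\cup\{p_0,\dots,p_s\}$ has four free vertices, so it is chordal. It contains $U+v$, so it has no arch with respect to $\mathcal P'$. Since $p_0\prec'p_1$, Lemma 2 gives
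$$p_1\preceq' p_2\preceq'\dots\preceq' p_s.$$

We claim that $p_i\prec'p_{i+1}$ for $0\le i\le t$. This holds for $i=0$. Let $1\le i\le t$, and assume $p_{i-1}\prec'p_i$. The vertex $p_{i-1}$ belongs to $U+v$, so it does not split the class of $p_i$ in $\mathcal P'$. It is adjacent to $p_i$ but not to $p_{i+1}$. Hence these two vertices are in different classes, which proves the claim.

We have found three free vertices of $F\cap X$, one of which lies in a strictly earlier piece than both of the others. The set $R_X$ contains no such triple. Therefore, one of the three is in $Z_X$. ∎

### 2.2 Interval Graphs

The second algorithm does not use maximality until its final phase. Instead, it postpones the decision on a vertex that splits no later class. An instance now also has a set $D$ of *postponed* vertices, disjoint from $U$, and a vertex is *free* if it is outside $U\cup D$. The instance *covers* all sets $F$ with $U\subseteq F\subseteq V(G)$.

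Some vertices of $U\cup D$, including all of $D$, are marked as *visited*. They form singleton classes at the front of $\mathcal P$, and they split no later class. Initially, no vertex is visited.

In each step, we extract any vertex $v$ from the first unvisited class. For each later class $X$, let $Z_X$ be the smaller of $X\cap N(v)$ and $X\setminus N(v)$, with ties broken arbitrarily. Put $Z:=\bigcup_X Z_X$. To *keep* $v$ means to add it to $U$, perform all possible pivots with $x=v$, and mark it as visited. This algorithm performs no other pivots. We apply the first applicable rule below.

**Rule A.** If $v\in U$, keep $v$.

**Rule B.** If $|Z|\ge6$ or $Z\cap U\ne\emptyset$, branch into deleting $v$ and keeping $v$.

**Rule C.** Otherwise, $Z$ consists of at most five free vertices. Branch over all $Y\subseteq Z$, adding $Y$ to $U$ and deleting $Z\setminus Y$. If $Y\ne\emptyset$, branch further into deleting $v$ and keeping $v$. If $Y=\emptyset$, then $v$ now splits no later class, so add it to $D$ and mark it as visited.

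An instance is *terminal* if all its vertices are visited. Every vertex set of the input graph is covered by exactly one terminal instance. In a terminal instance, $V(G)=U\cup D$ and $\prec$ is a total order, which is valid by Lemma 1.

The next lemma is a standard property of search orders [15], except that the witness $x$ is guaranteed to be undeletable.

**Lemma 4.** *In a terminal instance, suppose that $d\in D$, that $d\prec w\prec w'$, and that $d$ is adjacent to $w$ but not to $w'$. Then some $x\in U$ with $x\prec d$ is adjacent to $w$ but not to $w'$.*

*Proof.* When $d$ was postponed, $w$ and $w'$ were unvisited and lay in different classes. They had not been separated by an extraction, because an extracted vertex is visited or deleted in the same step. Thus they had been separated by a pivot with some $x\in U$ visited before $d$. A pivot places the neighbors of $x$ first. ∎

An *asteroidal triple* consists of three pairwise nonadjacent vertices, each two of which are joined by a path avoiding the closed neighborhood of the third. We use two results of Lekkerkerker and Boland [11]. First, a graph is an interval graph if and only if it is chordal and has no asteroidal triple. Second, apart from two graphs on seven vertices, every minimal non-interval chordal graph is a *net* or a *tent*.

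A net or tent consists of an induced path $P=p_0\dots p_{m+1}$ and further vertices $s,c_1,c_2$, where possibly $c_1=c_2$. We need only the following adjacencies.

- The vertex $s$ is adjacent to $c_1$ and $c_2$, and to no vertex of $P$.
- Both $c_1$ and $c_2$ are adjacent to $p_1,\dots,p_m$.
- The pairs $c_1p_{m+1}$ and $c_2p_0$ are non-edges.

**Lemma 5.** *Consider a terminal instance. If $Y\subseteq D$ is minimal such that $U\cup Y$ is not chordal, then $|Y|\le3$. If $Y\subseteq D$ is minimal such that $G[U\cup Y]$ is not an interval graph, then $|Y|\le12$.*

*Proof.* Suppose that $U\cup Y$ contains a hole. Its last vertex and the two neighbors of this vertex on the hole form an arch. By validity, adding these three vertices to $U$ already gives a non-chordal set. Thus $|Y|\le3$ in either statement.

It remains to prove the second statement when $U\cup Y$ is chordal, and hence contains no arch. Let $O$ be a minimal non-interval induced subgraph of $G[U\cup Y]$. Minimality of $Y$ gives $Y\subseteq V(O)$, so we may assume that $O$ is a net or a tent. Let $p_e$ be the earliest vertex of $P$. We show that $Y$ has at most four vertices on each side of $p_e$. Counting also $p_e,s,c_1,c_2$ then gives $|Y|\le12$.

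By symmetry, suppose that at least five of $p_{e+1},\dots,p_{m+1}$ are in $Y$. Let $p_i$ be the second of them and $p_h$ the fifth. Then $2\le i\le m-2$ and $h\ge i+3$. Lemma 2 gives $p_e\prec p_{e+1}\prec\dots\prec p_{m+1}$.

By Lemma 4, some $x\in U$ with $x\prec p_i$ is adjacent to $p_{i+1}$ but not to $p_{i+2}$. In particular, $x\ne p_{i-1}$. Since $xp_{i+1}p_i$ is not an arch, $x$ is adjacent to $p_i$. Since $xp_ip_{i-1}$ is not an arch, $x$ is also adjacent to $p_{i-1}$. No vertex of $O$ has these adjacencies, so $x\notin V(O)$.

If $x$ is not adjacent to $s$, then $s,p_0,p_{m+1}$ is an asteroidal triple, as shown by the paths
$$p_0\dots p_{i-1}\,x\,p_{i+1}\dots p_{m+1},\qquad s\,c_1\,p_1\,p_0,\qquad s\,c_2\,p_m\,p_{m+1}.$$
These paths avoid $p_i$.

If $x$ is adjacent to $s$, then $s,p_0,p_{i+2}$ is an asteroidal triple, as shown by the paths
$$p_0\dots p_{i+2},\qquad s\,x\,p_i\,p_{i-1}\dots p_0,\qquad s\,c_2\,p_{i+2}.$$
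These paths avoid $p_h$. Both cases contradict the minimality of $Y$. ∎

Now let $\Pi$ be as in Theorem 2. Choose a constant $k\ge12$ that is at least the order of each additional forbidden subgraph. By Lemma 5, if a terminal instance covers $F$ and $G[F]\notin\Pi$, then $G[U\cup Y]\notin\Pi$ for some $Y\subseteq F\cap D$ with $|Y|\le k$.

**Final Phase.** In each terminal instance, regard $D$ as the set of free vertices. Apply the Pruning Rule and Branching Rule 1 exhaustively, with $\Pi$ in place of chordality and with up to $k$ free vertices in place of four. When neither applies, output the set of all remaining vertices if it is a maximal set inducing a graph in $\Pi$ in the input graph.

When neither rule applies, the remaining graph belongs to $\Pi$, by the preceding observation and heredity. Its vertex set is therefore the only possible maximal set in that branch. This proves correctness.

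## 3 Analysis

Both analyses use the function
$$\psi(s):=\max\{0,\ s-2,\ 1.6s-5\}.$$
It is convex and non-decreasing, and $\psi(0)=0$. Hence $\psi(s+t)\ge\psi(s)+\psi(t)$. Moreover, $\psi(s)\le1.6s$ for $s\ge0$, and $\psi(s)-\psi(s-1)\ge1$ for $s\ge3$.

**Lemma 6.** *For integers $1\le s\le t$, we have*
$$g(s,t):=\psi(s+t)-\psi(s)-\psi(t)\ \ge\ \min\{s,\,t-1,\,5\}.$$

*Proof.* By convexity, $g$ is non-decreasing in $t$. It therefore suffices to check $t=s$ and $t=s+1$.

| $s$ | 1 | 2 | 3 | 4 | $\ge5$ |
|---|---|---|---|---|---|
| $g(s,s)$ | 0 | 2 | 2.6 | 3.8 | 5 |
| $g(s,s+1)$ | 1 | 2 | 3.2 | 4.4 | 5 |

Every entry satisfies the inequality. ∎

### 3.1 Chordal Graphs

Let $f$ be the number of free vertices, and let $f_X$ be the number of them in a class $X$. With $a=1.928$ and $b=1.0151$, define
$$\Psi:=\sum_{X\in\mathcal P}\psi(f_X),\qquad \Phi:=a^f\,b^{\Psi}.$$
We always have $\Phi\ge1$. Initially, $\Phi\le(ab^{1.6})^n\le1.975^n$, because $b^{1.6}<1.0243$. The value $\Psi$ does not increase when we refine the partition, delete a vertex, or enlarge $U$.

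**Lemma 7.** *In Branching Rule 2, replacing $\mathcal P$ by $\mathcal P'$ decreases $\Psi$ by at least $\min\{j,5\}$.*

*Proof.* It suffices to show that each class $X$ contributes at least $\min\{|Z_X|,5\}$. Start with the first largest piece of $X$, and merge the other pieces into it one at a time. The contribution of $X$ is the sum of the values $g(s,t)$, where $s$ is the size of the added piece and $t\ge s$ is the size of the union so far.

By Lemma 6, a step with $s<t$ contributes at least $\min\{s,5\}$. Equality $s=t$ can hold only in the first step, which then contributes at least $\min\{s-1,5\}$. In that case there is a later piece of maximum size. Thus $R_X$ has its extra vertex, and $|Z_X|$ is one less than the total size of the added pieces. Summing the contributions proves the claim in both cases. ∎

**Lemma 8.** *In each branching, the values of $\Phi$ for the new instances sum to at most its value for the current instance.*

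*Proof.* For Branching Rule 1, the ratio of the sum to the current value is at most
$$a^{-1}+a^{-2}+a^{-3}+a^{-4}<0.9997.$$

For Branching Rule 2 with $j\ge5$, Lemma 7 bounds the ratio by $(b^{-5}+1)/a$. This is less than one, since $b^{-5}<0.9279$.

Finally, let $j\le4$. If $Z_X\ne\emptyset$, then $|R_X|\ge2$. Indeed, either the largest piece has at least two vertices, or there are several singleton pieces and $R_X$ has its extra vertex. Thus each vertex of $Z$ is deleted or added to $U$ while its class has at least three free vertices, and this decreases $\Psi$ by at least one. The ratio is therefore at most
$$\frac1a\Bigl(b^{-j}+\sum_{i=1}^{j}(ab)^{-i}\Bigr)\le
\begin{cases}(1+0.906)/a<1&(j\le3),\\ (0.942+0.974)/a<1&(j=4).\end{cases}$$
This covers all cases. ∎

By induction, the search tree has at most $1.975^n$ leaves. Each branching reduces the number of free vertices, and fewer than $n$ pivots occur between two branchings. Every rule takes polynomial time. A depth-first traversal therefore proves Theorem 1.

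### 3.2 Interval Graphs

**Lemma 9.** *For every $\gamma\in[1,2)$, there is $c<2$ such that the sum of $\gamma^{|D|}$ over all terminal instances is at most $c^n$.*

*Proof.* For $s\ge1$, put $\chi(s):=\psi(s)+s-1$. This function is increasing, with $\chi(1)=0$ and $\chi(s)\le2.6s$. Lemma 6 gives
$$\chi(s+t)-\chi(s)-\chi(t)\ge\min\{s,6\}\qquad(1\le s\le t).\tag{1}$$

Let $X_x$ denote the class of a vertex $x$. For a parameter $\theta>1$, define
$$M:=\sum_{X\in\mathcal P}\chi(|X|)+6\sum_{x\in U}\bigl(\min\{|X_x|,6\}-1\bigr),\qquad
\Phi:=\gamma^{|D|}\,(1+\theta^{-6})^{f}\,\theta^{M},$$
where $f$ is the number of free vertices. Refinements and deletions do not increase $M$. Adding a vertex to $U$ increases $M$ by at most $30$, and by zero if its class is a singleton. In particular, Rule A does not increase $\Phi$.

In Rule B, keeping $v$ decreases $M$ by at least six. If $|Z|\ge6$, this follows from (1). Otherwise, some $x\in U$ lies in a set $Z_X$ of size $s\le5$. The class of $x$ shrinks from size at least $2s$ to size $s$, so the second term of $M$ drops by at least six. Both branches have one free vertex fewer. Hence the values of $\Phi$ for the two branches sum to at most its current value.

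In Rule C with $|Z|=j\le5$, the ratio of the sum over the branches to the current value is at most
$$\frac{\gamma+2(2^j-1)\,\theta^{30j}}{(1+\theta^{-6})^{j+1}}.$$
At $\theta=1$, this equals $1-(2-\gamma)/2^{j+1}<1$. Thus all six ratios are below one when $\theta$ is sufficiently close to one.

A terminal instance has $\Phi=\gamma^{|D|}$. The initial instance has $\Phi\le c^n$, where $c:=\theta^{2.6}+\theta^{-3.4}$. At $\theta=1$, this expression has value $2$ and derivative $-0.8$. Choosing $\theta>1$ sufficiently close to one therefore also gives $c<2$. ∎

Set $\gamma:=2-2^{-k}$. Since $2-\gamma\le\gamma^{-k}$, we have
$$\sum_{i=1}^k\gamma^{-i}=\frac{1-\gamma^{-k}}{\gamma-1}\le1.$$
The final phase thus creates at most $\gamma^{|D|}$ leaves from each terminal instance. By Lemma 9, the whole search tree has at most $c^n$ leaves. Its depth is $O(n)$ and each step takes polynomial time, which proves Theorem 2.

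## 4 Lower Bounds

The two lemmas in this section prove Theorem 3. The first uses a theorem of McKay [12]: along a sequence of connected 4-regular graphs whose girth tends to infinity, a graph on $N$ vertices has $(27/8+o(1))^N$ spanning trees.

**Lemma 10.** *There are arbitrarily large graphs with $(27/8+o(1))^{n/2}>1.837^n$ maximal chordal sets.*

*Proof.* Take the line graph of a triangle-free graph $R$ from such a sequence. It has $n=2N$ vertices. A cycle of $R$ gives a hole in the line graph, and the line graph of a forest is chordal. The maximal chordal sets are therefore exactly the spanning trees of $R$. ∎

**Lemma 11.** *For every fixed $\ell\ge5$, there are arbitrarily large graphs with $2^{n-o(n)}$ maximal vertex sets containing no induced cycle of length at least $\ell$.*

*Proof.* Let $r\ge\ell$, put $K:=\binom{2r}{r}$, and take a prime $q\ge rK$. Assign distinct slopes in $\mathbb F_q$ to the $r$-element subsets of $\{1,\dots,2r\}$. We construct a graph $G$ whose vertices are divided into independent sets called *groups*.

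- Each point $p\in\mathbb F_q^2$ has a group $B_p:=\{p\}\times\{1,\dots,2r\}$.
- Each line $L$ whose slope is assigned to a set $S=\{s_1,\dots,s_r\}$ has a group $A_L$ of $r$ vertices. For every $p\in L$, the neighbors in $B_p$ of the $i$th vertex of $A_L$ are $(p,s_i)$ and $(p,s_{i+1})$, with indices modulo $r$.
- Any two groups that do not correspond to an incident point and line are completely joined.

The number of vertices is $n=2rq^2+rKq\le(2r+1)q^2$. For $p\in L$, the set $B_p\cup A_L$ induces a cycle of length $2r$ and $r$ isolated vertices. We claim that these cycles are the only holes of length at least five.

Let $\Gamma$ be the incidence graph of the points and the chosen lines. It is bipartite and has no 4-cycle, so every ball of radius two in $\Gamma$ induces a tree. Two nonadjacent vertices of $G$ belong to groups that are equal or adjacent in $\Gamma$.

Let $H$ be a hole of length at least five. Its complement is connected and has diameter two. Hence the groups meeting $H$ induce a tree in $\Gamma$. Suppose that this tree has at least three nodes, and let $I$ be the intersection of $H$ with the group of an inner node. Then $I$ is a nonempty independent set, and the complement of $H-I$ is disconnected. Thus $H-I$ is connected, which forces $|I|=1$. But then $H-I$ is a path on at least four vertices, whose complement is connected. This contradiction shows that $H\subseteq B_p\cup A_L$ for some $p\in L$, and proves the claim.

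Now take all the groups $A_L$, together with any $r-1$ vertices from each $B_p$. By the claim, this set contains no hole of length at least five. Adding another vertex of some $B_p$ completes a set $\{p\}\times S$ with $|S|=r$. The line through $p$ with the slope of $S$ then gives a hole of length $2r\ge\ell$. All the chosen sets are therefore maximal, and their number is
$$\binom{2r}{r-1}^{q^2}\ge\Bigl(\frac{4^r}{4r}\Bigr)^{q^2}\ge 2^{\,n\,(2r-\log_2(4r))/(2r+1)}.$$
Letting $r$ tend to infinity proves the lemma. ∎
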